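# FUNDAMENTAL STRINGS AS SOLITONS AT ALL WAVELENGTHS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Electric flux tubes in open string field theory move like fundamental strings in the Born–Infeld approximation. Here the linear fluctuations about a tube carrying an arbitrary travelling wave are solved exactly in $\alpha'$. When the brane's share of the tension goes to zero, the fluctuations contain closed string oscillators of both chiralities. Their classical scattering then reproduces the quantum worldsheet S-matrix of the fundamental string at every wavelength.

## 1. Introduction

Harvey, Kraus, Larsen and Martinec constructed noncommutative solitons that have the tension of fundamental strings and obey the Nambu–Goto equations at long wavelengths [1]. Larsen's account [2] leaves open what happens at shorter wavelengths. Later work extended the Nambu–Goto result and interpreted the flux as a fluid of strings [3,4,5], again with actions of Born–Infeld type. To our knowledge the comparison with the fundamental string has not been carried to the string scale.

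The purpose of this paper is to make that comparison. A long fundamental string has an exactly known S-matrix [6], in which two opposite movers acquire the phase $e^{i\pi\alpha's/2}$. The classical Nambu–Goto amplitude is the term linear in $s$. We will recover the whole function from classical open string theory. For example, two quanta of the collective coordinate of a tube with $p$ units of flux scatter with

$$
S_{2\to2}=1+\frac1p\left(e^{i\pi\alpha's/2}-1\right). \tag{1}
$$

This is the answer for $p$ fundamental strings, where the quanta are on the same string with probability $1/p$. The general result, equation (24), covers any linear excitation of the type a long string supports, crossing a wave of any shape and amplitude. It includes the inelastic channels.

We work in the bosonic theory. The string field theory is classical, so $p$ is large, and a tube with a single unit of flux is not treated.

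## 2. The Flux Tube as a Limit of Exact Solutions

Let $T=1/2\pi\alpha'$. The $(p,1)$ soliton of [1,2] has tension $T\sqrt{p^2+V^2}$, where $V=1/g_s$ is the contribution of the tachyon potential. It represents a D-string whose electric field, in units of the critical field, is

$$
e=\frac{p}{\sqrt{p^2+V^2}} . \tag{2}
$$

The pure flux tube of [1,2] has $V=0$. The Born–Infeld Hamiltonian is homogeneous of degree one in $V$ and the canonical momenta, so the classical motion depends only on $V/p$. In that approximation the pure tube is therefore the same as the limit

$$
e\to1,\qquad \alpha'\ \text{and all wavelengths fixed}. \tag{3}
$$

We take (3) as the definition of the tube in the full theory. More precisely, we first send $g_s\to0$ at fixed $g_sp$, which makes the string field theory classical, and then send $g_sp\to\infty$.

The advantage is that every member of this family is an exact open string background. Erler and Maccaferri showed that any such background, including a time-dependent one, gives a solution of cubic string field theory on a reference brane, and that its string fields embed there with the same action [7]. We may therefore compute linear fluctuations as physical open string states on the D-string. The transverse $B$-field that supplies the noncommutativity has zero pullback to all the worldvolumes below, so the results hold for any value of it.

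The open strings have masses

$$
M^2=\frac{N-1}{\alpha_o},\qquad \alpha_o=\frac{\alpha'}{1-e^2}. \tag{4}
$$

In the limit (3) the growth rate of the tachyon vanishes. The massive levels also become dense, so the derivative expansion loses its range of validity. Even the long wavelength result requires an exact treatment.

Several ingredients of such a treatment are known. Gukov, Klebanov and Polyakov found the dense poles and the open string coupling $1/p$ [8]. Seiberg, Susskind and Toumbas wrote the four-point amplitude as a series of time delays [9]. Klebanov and Maldacena gave the complete four-point amplitude and showed that massless modes decouple when $e\to1$ at fixed $\alpha_o$ [10]. That limit [11] sends $\alpha'\to0$ and so discards the effect we want. The picture of an excited open string as a piece of one fundamental string pulled out of the bound state appears in [12]. Our method extends Bachas's solution for an open string crossing a pulse [13] to a longitudinal electric field.

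Closed string amplitudes have also been extracted from gauge invariant operators at the tachyon vacuum [14]. There the closed string vertex operators are an input, whereas we use only open string states.

## 3. The Fundamental String in a Travelling Wave

We first work out what the soliton has to reproduce. Put $x^\pm=x^0\pm x^1$. Left-movers have wave functions $e^{-ikx^+}$ and right-movers $e^{-irx^-}$, so that $s=4kr$.

An infinite critical string carries 24 massless fields $Y$, with the S-matrix [6]

$$
S=\exp\left(iP_LP_R/T\right). \tag{5}
$$

Here $P_L$ is the sum of the $k$'s and $P_R$ is the sum of the $r$'s. The left-moving field is

$$
Y(u)=\int_0^\infty\frac{dk}{\sqrt{4\pi Tk}}\left(a(k)e^{-iku}+\text{h.c.}\right),
$$

with $[a^i(k),a^{j\dagger}(k')]=\delta^{ij}\delta(k-k')$.

Let $f(u)$ be any smooth transverse profile supported in an interval of length $b$. The wave $Y=f(x^+)$ is created by $D(c)=\exp\int dk\,(c\cdot a^\dagger-c^*\cdot a)$, where

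$$
c(k)=\sqrt{\frac{Tk}{\pi}}\,\tilde f(k),\qquad \tilde f(k)=\int du\,e^{iku}f(u). \tag{6}
$$

Consider an excitation that would emerge as the state $\Psi$ if the wave were absent. With the wave present the incoming state is $D(c)S^{-1}\Psi$. It emerges as $D(c)\Sigma[f]\Psi$, where

$$
\Sigma[f]=D(c)^\dagger S\,D(c)\,S^{-1}. \tag{7}
$$

These operators lose no information. They determine $SD(c)S^{-1}$ for all $f$, and hence $S$, since $S$ is trivial on states without left-movers.

On states with $P_R=r$ we have $SD(c)S^{-1}=D(e^{i\Delta k}c)$ with $\Delta=r/T$. The Weyl relation then gives

$$
\Sigma[f]=e^{i\vartheta(\Delta)}D(d_\Delta), \tag{8}
$$

$$
d_\Delta(k)=(e^{i\Delta k}-1)\,c(k),\qquad \vartheta(\Delta)=\int_0^\infty dk\,|c|^2\sin\Delta k . \tag{9}
$$

The same operator describes $p$ independent strings that all carry the wave. Put the excitation on the $j$th string and sum over $j$ with weight $p^{-1/2}$. If the excitation contains a right-mover, terms with different $j$ are orthogonal, and the unexcited strings do not scatter. The amplitude is therefore $\langle\Psi'|\Sigma[f]|\Psi\rangle$ for every $p$.

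## 4. The Soliton in a Travelling Wave

We now place the same wave on the soliton. The background remains exact for the usual reason [13]: it depends only on $X^+$, which has no contraction with itself. The electric field does not change this, because it modifies only the $X^+X^-$ propagator.

In conformal gauge, with $0\le\sigma\le\pi$, the action is

$$
I=\frac T2\int d\tau\, d\sigma\left[-\dot X^+\dot X^-+X^{+\prime}X^{-\prime}+\dot Y^2-Y'^2+e\left(X^{+\prime}\dot X^--\dot X^+X^{-\prime}\right)\right].
$$

At both ends $Y=f(X^+)$. Varying with this constraint gives the other boundary conditions,

$$
X^{+\prime}=e\dot X^+,\qquad X^{-\prime}+e\dot X^-=2\,\partial_uf\cdot Y' . \tag{10}
$$

The first is independent of the wave. Its general solution is $X^+=\frac{1+e}2F(\tau+\sigma)+\frac{1-e}2F(\tau-\sigma)$, with $F'$ of period $2\pi$. We can thus choose the light-cone gauge

$$
X^+=\kappa(\tau+e\sigma),\qquad \kappa=4\alpha_o r . \tag{11}
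$$

The value of $\kappa$ follows from the conserved momentum $r=\frac T2\int d\sigma\,(\dot X^+-eX^{+\prime})$, which we take to be positive.

The Virasoro constraints determine $X^-$. One of them reads $\kappa(X^{-\prime}+e\dot X^-)=2\dot Y\cdot Y'$. Since $\dot Y=\kappa\,\partial_uf$ at the ends, it implies the second condition in (10). What remains is a free field $Y$ with prescribed boundary values.

Write $Y=y(\kappa\tau+\kappa\sigma)+\bar y(\kappa\tau-\kappa\sigma)$. The conditions at $\sigma=0$ and $\sigma=\pi$ become

$$
y(u)+\bar y(u)=f(u),\qquad y(u)+\bar y(u-2\pi\kappa)=f(u-\Delta),
$$

where now

$$
\Delta=\pi\kappa(1-e)=\frac{2}{1+e}\,\frac rT . \tag{12}
$$

A signal takes an $x^+$ interval $\Delta$ to cross the open string in one direction, and $2\pi\kappa-\Delta$ to return. In the limit (3) the return time diverges, while $\Delta$ tends to the delay $r/T$ of section 3. This is the mechanism behind our result.

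Eliminating $\bar y$ gives

$$
y(u)-y(u-2\pi\kappa)=f(u-\Delta)-f(u-2\pi\kappa).
$$

Hence $y$ is periodic long before and long after the encounter, and the two periodic fields differ by

$$
y_{\rm out}(u)-y_{\rm in}(u)=\sum_{m\in\mathbb Z}\left[f(u-\Delta+2\pi\kappa m)-f(u+2\pi\kappa m)\right]. \tag{13}
$$

The canonically normalized oscillators are defined by

$$
y=\sum_{n\ge1}\frac{a_ne^{-ik_nu}+\text{h.c.}}{\sqrt{4\pi Tn}},\qquad k_n=\frac n\kappa .
$$

The right side of (13) has Fourier coefficients $(e^{i\Delta k_n}-1)\tilde f(k_n)/2\pi\kappa$. Therefore $a_n^{\rm out}=a_n^{\rm in}+\beta_n$, and the scattering operator of the open string is

$$
\Sigma_e[f]=e^{i\vartheta_e}D(\beta),\qquad \beta_n=\kappa^{-1/2}d_\Delta(k_n), \tag{14}
$$

with $D(\beta)=\exp\sum_n(\beta_n\cdot a_n^\dagger-\beta_n^*\cdot a_n)$.

The phase $\vartheta_e$ depends on $r$ and is observable. To find it we compute $W_e=\langle0|\Sigma_e[f]|0\rangle$. The path integral over $Y$ is Gaussian and its determinant is independent of $f$. So $W_e=e^{iI_{\rm cl}}$, where $I_{\rm cl}$ is the action of the classical $Y$ with Feynman boundary conditions. At worldsheet frequency $\omega$ this solution is

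$$
Y(\omega,\sigma)=\frac{\tilde f(\omega/\kappa)}{\kappa}\,\frac{\sin\omega(\pi-\sigma)+e^{-i\pi e\omega}\sin\omega\sigma}{\sin\pi\omega}.
$$

Substituting in $I_{\rm cl}=-\frac T2\int d\tau\,[Y\cdot Y']_{\sigma=0}^{\sigma=\pi}$ gives

$$
\ln W_e=i\int_0^\infty dk\,|c(k)|^2K(\kappa k),\qquad K(\omega)=\frac{\cos\pi e\omega-\cos\pi\omega}{\sin\pi(\omega+i0)} . \tag{15}
$$

There is an independent check on (15). The kinetic term of the collective coordinate carries the tension $Tp/e$, so the wave contains $(p/e)|c|^2$ quanta per unit $k$. Since $\kappa k=\alpha_os$, the term quadratic in $f$ corresponds to the two-body S-matrix $1+i(e/p)K(\alpha_os)$. This function agrees with the covariant disk amplitude in equation (26) of [10], which is reported there for the bosonic scalars as well. At small $s$ it becomes $1+ies/4Tp$, as required for a string of tension $Tp/e$.

To simplify (15), set $w=e^{i\Delta k}$ and $z=e^{2\pi i\kappa(k+i0)}$. Then

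$$
iK(\kappa k)=\frac{(w-1)(1-z/w)}{1-z}=(w-1)-|w-1|^2\sum_{m\ge1}z^m ,
$$

which is the delay expansion of [9]. It follows that

$$
\ln W_e=\int_0^\infty dk\,|c|^2\left(e^{i\Delta k}-1\right)-\mathcal E,\qquad
\mathcal E=\sum_{m\ge1}\int_0^\infty dk\,|d_\Delta|^2e^{2\pi i\kappa mk}. \tag{16}
$$

The $m$th term of $\mathcal E$ describes $m$ round trips along the open string, and it is best estimated in position space. Let $G(u)=\int_{u-\Delta}^uf$. Then $|d_\Delta|^2=(T/\pi)k^3|\tilde G|^2$. Using $\int_0^\infty dk\,k^3e^{ikx}=6/(x+i0)^4$, we find

$$
\mathcal E=\frac{6T}{\pi}\sum_{m\ge1}\int du\,du'\,\frac{G(u)\cdot G(u')}{(u-u'+2\pi\kappa m+i0)^4}.
$$

Suppose that $b\le\pi\kappa e$, which holds for any fixed $f$ and $r$ once $e$ is close to 1. The support of $G$ then has length at most $b+\Delta\le\pi\kappa$, so $u-u'+2\pi\kappa m\ge(2m-1)\pi\kappa$. In particular $\mathcal E$ is real. Since $\|G\|_1\le\Delta\|f\|_1$ and $\sum(2m-1)^{-4}=\pi^4/96$,

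$$
|\mathcal E|\le\frac{T\Delta^2\|f\|_1^2}{16\pi\kappa^4}=O\big((1-e)^4\big). \tag{17}
$$

Comparing (16) with $\ln W_e=i\vartheta_e-\frac12\sum|\beta_n|^2$ now gives

$$
\vartheta_e=\vartheta(\Delta),\qquad \sum_n|\beta_n|^2=\int_0^\infty dk\,|d_\Delta|^2+2\mathcal E . \tag{18}
$$

Equations (14) and (18) show that *for $b\le\pi\kappa e$ the scattering operator of the soliton is exactly the fundamental string operator (8), with the delay (12) and with the left-moving momenta restricted to the lattice $n/\kappa$.* No expansion in $\alpha'$ or in $f$ has been made.

## 5. From Open to Closed String Oscillators

An open string has one set of oscillators and a closed string has two. In this section we construct states with both sets and take the limit of (14). Throughout, $r$ stays in a compact subset of $(0,\infty)$.

At fixed $r$, the mass formula (4) says that the momentum conjugate to $x^+$ is

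$$
L=\hat P-\frac1\kappa,\qquad \hat P=\sum_nk_n\,a_n^\dagger\cdot a_n . \tag{19}
$$

Oscillators with $n$ of order $\kappa$ thus carry finite left-moving momentum. For a continuous wave packet $\varphi$ of compact support in $(0,\infty)$, define

$$
a^\dagger[\varphi]=\kappa^{-1/2}\sum_n\varphi(k_n)\cdot a_n^\dagger .
$$

Set $\epsilon=\sqrt{(1-e)/\alpha'}$, so that $\epsilon\to0$ and $\kappa\epsilon\to\infty$. Call a state $\chi$ *soft* if it lies in the subspace $\hat P\le\epsilon$. Every state of fixed level is soft once $e$ is close to 1. We consider states of the form

$$
|\varphi;\chi\rangle=a^\dagger[\varphi_1]\cdots a^\dagger[\varphi_{n_L}]\,\chi .
$$

Split the oscillators into those with $k_n\le\epsilon$ and those with $k_n>\epsilon$, and split $\beta=\beta_<+\beta_>$ accordingly. A soft state excites only the first group. For $e$ close to 1 the packets excite only the second. The matrix element of (14) therefore factorizes:

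$$
\langle\varphi';\chi'|\Sigma_e|\varphi;\chi\rangle=e^{i\vartheta(\Delta)}\,\langle\chi'|D(\beta_<)|\chi\rangle\,\langle\varphi';0|D(\beta_>)|\varphi;0\rangle . \tag{20}
$$

For the soft factor, (6) and (9) give $|d_\Delta(k)|^2\le Ck^3$ with $C=T\Delta^2\|f\|_1^2/\pi$. There are at most $\kappa\epsilon$ values of $n$ in the first group, so

$$
\sum_{k_n\le\epsilon}|\beta_n|^2\le C\epsilon^4,\qquad \sum_{k_n\le\epsilon}\frac{|\beta_n|^2}{k_n}\le C\epsilon^3 .
$$

Let $A=\sum_{k_n\le\epsilon}\beta_n^*\cdot a_n$ and let $\chi$ be a soft unit vector. The Cauchy–Schwarz inequality gives $\|A\chi\|^2\le C\epsilon^3\langle\chi|\hat P|\chi\rangle\le C\epsilon^4$. The commutation relations then give $\|A^\dagger\chi\|^2\le2C\epsilon^4$. Hence

$$
\|(D(\beta_<)-1)\chi\|\le\|(A^\dagger-A)\chi\|\le3\sqrt C\,\epsilon^2 . \tag{21}
$$

By Wick's theorem, the last factor in (20) is $e^{-\|\beta_>\|^2/2}$ times a polynomial in the sums

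$$
\frac1\kappa\sum_n\varphi_a'^*\cdot\varphi_b,\qquad \frac1\kappa\sum_n\varphi_a'^*\cdot d_\Delta,\qquad \frac1\kappa\sum_nd_\Delta^*\cdot\varphi_b ,
$$

with all functions evaluated at $k_n$. The matrix element of $D(d_\Delta)$ on the fundamental string is the same expression with integrals in place of sums. These Riemann sums converge as $\kappa\to\infty$. The exponent converges by (17), (18) and the bound on $\beta_<$. Finally, $\Delta\to r/T$. We conclude that

$$
\langle\varphi';\chi'|\Sigma_e[f]|\varphi;\chi\rangle=\langle\chi'|\chi\rangle\,\Phi(r)+o(1),\qquad
\Phi(r)=\langle\varphi'|e^{i\vartheta(r/T)}D(d_{r/T})|\varphi\rangle . \tag{22}
$$

The error is uniform in $r$ and in the soft unit vectors $\chi,\chi'$. The formula can therefore be integrated over wave packets in $r$.

The right-movers are found among the soft states. To exhibit them, quantize the string on the straight soliton in the opposite light-cone gauge, $X^-=\tilde\kappa(\tau-e\sigma)$ with $\tilde\kappa=4\alpha_oL$. Its oscillators $\tilde a_n$ carry right-moving momenta $n/\tilde\kappa$, and

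$$
r=\frac1{\tilde\kappa}\Big(\sum_n n\,\tilde a_n^\dagger\cdot\tilde a_n-1\Big).
$$

Define $\tilde a^\dagger[\gamma]$ in the same way as $a^\dagger[\varphi]$. Choose a normalized function $h(L)$ supported in $[\epsilon/4,\epsilon/2]$, and for $n_R\ge1$ put

$$
\chi_\gamma=\int dL\,h(L)\,\tilde a^\dagger[\gamma_1]\cdots\tilde a^\dagger[\gamma_{n_R}]\,|0;L\rangle , \tag{23}
$$

where $\langle0;L|0;L'\rangle=\delta(L-L')$.

On the support of $h$ we have $\tilde\kappa\ge\alpha_o\epsilon\to\infty$. So $\chi_\gamma$ is a superposition of massive states, with $r$ in a fixed compact set. By the no-ghost theorem [15], the two gauges give orthonormal bases of the same physical space at each massive level. Thus $\chi_\gamma$ is also a state in the gauge (11). It is soft because $\hat P=L+1/\kappa\le\epsilon$.

For any continuous $\Phi$, the matrix element $\langle\chi_{\gamma'}|\Phi(r)|\chi_\gamma\rangle$ is an average over $L$ of $n_R$-fold Riemann sums with spacing $1/\tilde\kappa$. It converges to $\langle\gamma'|\Phi(P_R)|\gamma\rangle$ in the right-moving Fock space of the fundamental string. Combining this with (22) and (8) gives our main result:

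$$
\boxed{\ \lim_{e\to1}\ \langle\varphi';\chi_{\gamma'}|\Sigma_e[f]|\varphi;\chi_\gamma\rangle=\langle\varphi';\gamma'|\,D(c)^\dagger\,e^{iP_LP_R/T}\,D(c)\,e^{-iP_LP_R/T}\,|\varphi;\gamma\rangle .\ } \tag{24}
$$

The left side is computed in classical open string theory and the right side on the quantized fundamental string. For $f=0$, (24) says that the inner products agree. The momenta $(L,r)$ tend to $(P_L,P_R)$, and the transverse rotation charges agree by construction.

Thus *every state of the long fundamental string with at least one right-mover occurs as a linear fluctuation of the soliton, and it scatters from any travelling wave exactly as it does on the fundamental string.* The same holds with left and right exchanged.

We do not claim that this dictionary is onto or unique. It involves the auxiliary function $h$, which drops out of (24). It also treats the two chiralities differently, and we have not shown that it agrees with its mirror image.

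## 6. Fluctuations of the Collective Coordinate

The fluctuation studied in [1,2] is the position of the tube. Its quantum is the massless state $a_1^{j\dagger}|0\rangle$, so no auxiliary choice is needed. By (14), its amplitude to emerge as $a_1^{i\dagger}|0\rangle$ is $W_e(\delta^{ij}-\beta_1^i\beta_1^{j*})$. The second term comes only from the first resonance $\alpha_os=1$ and is $O(\kappa^{-4})$. In the limit the amplitude is $\delta^{ij}W(r)$, where

$$
W(r)=\exp\int_0^\infty dk\,|c(k)|^2\left(e^{ikr/T}-1\right). \tag{25}
$$

Expanding in the canonically normalized amplitude $\sqrt p\,c$ gives the connected tree amplitudes for one right-mover crossing $n$ left-movers. They preserve each momentum and polarization, with coefficient

$$
\prod_{a=1}^n\frac{e^{ik_ar/T}-1}{p}. \tag{26}
$$

For $n=1$ this is (1). The limit holds for wave packets. It cannot hold pointwise, because $K$ has poles on the real axis.

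We can now recover the Nambu–Goto result, with an error bound. Using $|e^{ix}-1-ix|\le x^2/2$ and Parseval's identity in (25),

$$
\Big|\ln W(r)-ir\int du\,(\partial_uf)^2\Big|\le\alpha'r^2\int_0^\infty dk\,k^3|\tilde f(k)|^2 . \tag{27}
$$

The metric induced on the wave is $-dx^+\big(dx^--(\partial_uf)^2dx^+\big)$. The Nambu–Goto equations therefore delay a right-moving signal by $\int du\,(\partial_uf)^2$, which is the phase in (27). For a pulse of fixed shape and slope the error is of order $\alpha'r^2$. This justifies the long wavelength approximation of [1,2] for these processes, although the derivative expansion does not.

At shorter wavelengths the behaviour is different. Let $\nu$ be the image of the measure $|c|^2dk$ under $k\mapsto k/T$, and let $|\nu|$ be its total mass. Expanding the exponential in (25) shows that a weak signal $g(x^-)$ emerges as

$$
g_{\rm out}(x^-)=\int d\mu(x)\,g(x^--x),\qquad \mu=e^{-|\nu|}\sum_{m\ge0}\frac{\nu^{*m}}{m!}, \tag{28}
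$$

where $\nu^{*m}$ is the $m$-fold convolution. The sharp Nambu–Goto delay is replaced by a distribution of delays with the same mean. This distribution is that of $P_L/T$ in the coherent state of one fundamental string. In this way *the classical soliton reproduces the Poisson statistics of the quanta on a single string.*

Equation (25) also gives $|W(r)|<1$ for every nonzero wave. The collective coordinate loses norm, so adding real local higher derivative terms to the Nambu–Goto action cannot reproduce (25) classically. By (13), the missing norm goes into massive open strings that carry the profile $f(u-\Delta)-f(u)$. On a bundle of $p$ strings this is the displacement of the string that was struck relative to the others. Motion of one part of the flux relative to the rest is therefore required by the fundamental string interpretation when $p>1$, and the soliton excites it with the correct amplitude.

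Finally, [2] raised the concern that a given flux can be distributed over the noncommutative projectors in many ways. Consider finitely many $(p_j,1)$ solitons on orthogonal projectors, all carrying the wave $f$, and take the limit (3) for each. Classically the diagonal fields form decoupled copies of the system above. The overall collective coordinate has components $\sqrt{p_j/p}$, and (25) is independent of the flux. Its transmission amplitude is therefore $\sum_j(p_j/p)W=W$, however the flux is divided.

## 7. Summary

- The flux tube was defined beyond the Born–Infeld approximation as the limit of the $(p,1)$ soliton in which the brane's share of the tension vanishes at fixed $\alpha'$.

- Linear fluctuations about an arbitrary travelling wave were solved exactly. Already at finite $g_sp$, for pulses with $b\le\pi\kappa e$, they scatter as on a fundamental string, with discrete left-moving momenta and a delay larger by the factor $2/(1+e)$.

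- In the limit the fluctuations contain the oscillator states of the long fundamental string and reproduce its quantum S-matrix at all wavelengths. The Nambu–Goto behaviour found in [1,2] is the leading term, with the error bound (27).

- Three problems are left open. The collision of two waves that both have finite amplitude has not been solved. A tube with a single unit of flux, and its confinement, require quantum string field theory. Finally, the S-matrix (5) is known to determine the levels of a wound closed string, including the intercept [6], but we have not derived these finite size effects from open strings.
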